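\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\widetilde{\gamma}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[BBM formula without a Poincar\'e inequality]{\bf The Bourgain-Brezis-Mironescu formula in metric spaces without a Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


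\begin{abstract}
On a doubling metric measure space whose tangents are almost everywhere Euclidean, we prove that the Bourgain-Brezis-Mironescu functionals with exponent $p>1$ converge in the sense of Mosco to the Cheeger energy weighted by the Euclidean constant. No Poincar\'e inequality is assumed, the dimension may vary, and isotropic Carnot groups are allowed as tangents. We give a necessary and sufficient condition for pointwise convergence to the same limit. On RCD$(K,N)$ spaces we prove pointwise convergence and $\Gamma$-convergence also for $p=1$. Finally, we construct a geodesic doubling space with a $(1,1)$-Poincar\'e inequality, whose tangent at every point is the same normed space, on which neither limit exists.
\end{abstract}

\maketitle

\section{Motivations}

This paper is about the exact value of the limit in nonlocal descriptions of Sobolev and BV energies. Given a metric measure space $(X,d,\nu)$ and $p\in[1,\infty)$, put
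\[
D_rf(x)=\bigg(\frac1{r^p}\fint_{B(x,r)}|f(y)-f(x)|^p\,d\nu(y)\bigg)^{1/p},\qquad Q_{r,p}(f)=\int_X(D_rf)^p\,d\nu .
\]
The model result is the following one, from \cite{BBM,Dav,Pon}.

\begin{theorem}[Bourgain, Brezis, Mironescu; D\'avila; Ponce]\label{thm:bbm}
Let $X=\R^N$ and $C_{p,N}=\fint_{B(0,1)}|z_1|^p\,dz$. As $r\to0$, the functionals $Q_{r,p}$ converge on $L^p(\R^N)$, pointwise and in the sense of $\Gamma$-convergence, to $C_{p,N}\|\nabla f\|_p^p$ if $p>1$ and to $C_{1,N}|Df|(\R^N)$ if $p=1$.
\end{theorem}

If $\nu$ is doubling and a Poincar\'e inequality holds, the upper and lower limits of such functionals are comparable to the Cheeger energy $\Ch_p$ or to the total variation, see \cite{dMS,LPZ,MMS}. An exact formula was found by G\'orny.

\begin{theorem}[{\cite[Theorem 3.5]{Gor}}]\label{thm:gorny}
Let $1<p<\infty$. If $X$ is complete and doubling, supports a $(1,p)$-Poincar\'e inequality, and has tangent $\R^N$ at almost every point, then $Q_{r,p}(f)\to C_{p,N}\Ch_p(f)$ for every $f\in W^{1,p}(X,d,\nu)$.
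\end{theorem}

The same paper treats Heisenberg tangents. Han and Pinamonti \cite{HP} allow other kernels and normed or Carnot tangents. Besides a Poincar\'e inequality, they assume uniqueness of blow-ups of functions and a strong form of convergence to the tangent; see also \cite{Han}. Maps into metric spaces are treated, under rectifiability and Poincar\'e assumptions, by Gigli and Tyulenev \cite{GT} and by Oleinik \cite{Ole}. All these are results on pointwise limits. On the variational side, Alonso Ruiz and Baudoin \cite{AB1,AB2} obtain $\Gamma$- and Mosco limits along subsequences on spaces with a Poincar\'e inequality, and determine them up to multiplicative constants. For discrete energies, such a two-sided comparison was proved earlier, with no Poincar\'e inequality, in \cite{ACdM}.

We address three questions. Is the Poincar\'e inequality needed for an exact formula? What happens for $p=1$? Does the limit exist on every doubling space with a Poincar\'e inequality (compare the question in \cite{Bau}), or at least when the tangents are unique?

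Section \ref{sec:prelim} collects the notions we use. In particular, we call a Carnot group $G$ with a homogeneous distance \emph{$p$-isotropic} if $\fint_{B(0,1)}|\ell|^p$ has the same value $C_{p,G}$ for all linear functions $\ell$ with Lipschitz constant one. Euclidean spaces and Heisenberg groups are examples. Section \ref{sec:main} leads to our main result.

\medskip\noindent{\bf Theorem \ref{thm:main}.} {\it Let $1<p<\infty$. Let $(X,d,\nu)$ be complete and locally doubling, and suppose that at $\nu$-a.e.\ $x$ the tangent is a $p$-isotropic Carnot group $G_x$. Set
\[
\E_p(f)=\int_XC_{p,G_x}\,|\nabla f|_{*,p}^p(x)\,d\nu(x)
\]
on $W^{1,p}(X,d,\nu)$, and $\E_p=\infty$ elsewhere. Then $Q_{r,p}\to\E_p$ in the sense of Mosco on $L^p(X,\nu)$. The convergence also holds pointwise if and only if $\limsup_{r\to0}Q_{r,p}(f)<\infty$ for every Sobolev function $f$.}
\medskip

The last condition is strictly weaker than the Poincar\'e inequality, so this contains Theorem \ref{thm:gorny}. The proof in \cite{Gor} rests on Cheeger's Rademacher theorem, which is not available here. We do not differentiate on $X$. Instead, we move a function to the tangent on a ball much larger than $r$, regularise it there, and move it back.

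Section \ref{sec:comments} contains examples, a formula for fractional seminorms, and the other two results. For $p=1$, Euclidean tangents and a Poincar\'e inequality do not suffice, as a weighted interval shows \cite[Section 7]{LPZ}. In Theorem \ref{thm:rcd} we prove that all of Theorem \ref{thm:bbm}, including the BV case, holds on RCD$(K,N)$ spaces. In Theorem \ref{thm:counter} we answer the third question in the negative: if the Euclidean norm on the tangent in Theorem \ref{thm:gorny} is replaced by a suitable norm on $\R^4$, then both the pointwise limit and the $\Gamma$-limit can fail to exist.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sobolev spaces on a metric space}

The space $(X,d,\nu)$ is always complete and \emph{locally doubling}: for every $R$ there is $c(R)$ such that $0<\nu(B(x,2r))\le c(R)\,\nu(B(x,r))<\infty$ for all $x$ and all $r\le R$. In particular, $X$ is proper. We put $c_D=c(100)$ and work at scales at most $1$. Unless stated otherwise, $C$ depends only on $p$ and $c_D$.

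We write $\Lip(f)(x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$ for the slope, and $\Lip_a(f)(x)$ for the limit as $r\to0$ of the Lipschitz constants of $f$ on $B(x,r)$. For $p>1$, the Banach space $W^{1,p}=W^{1,p}(X,d,\nu)$ and the minimal $p$-relaxed slope $|\nabla f|_{*,p}$ are defined by relaxing the slope in $L^p$, as in \cite{AGS,Gor}. We abbreviate the latter to $|\nabla f|$, so that $\Ch_p(f)=\int|\nabla f|^p\,d\nu$. We need two facts from \cite{ACdM,AGS}, neither of which requires a Poincar\'e inequality.

\begin{itemize}
\item[(S1)] If $f_n$ are locally Lipschitz, and $f_n\rightharpoonup f$, $\Lip(f_n)\rightharpoonup h$ weakly in $L^p$, then $f\in W^{1,p}$ and $|\nabla f|\le h$.
\item[(S2)] If $f\in W^{1,p}$, there are Lipschitz functions $f_n$ with bounded support such that $f_n\to f$ and $\Lip_a(f_n)\to|\nabla f|$ in $L^p$.
\end{itemize}
(In (S1), weak convergence of $f_n$ is reduced to strong convergence by Mazur's lemma.) For $p=1$, relaxation on open sets defines the total variation measure $|Df|$. It is lower semicontinuous on open sets and satisfies the coarea formula \cite{Mir}.

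We say that $Q_{r,p}\to\E$ \emph{in the sense of Mosco} if, for all $r_n\to0$ and $f\in L^p$, we have $\liminf Q_{r_n,p}(u_n)\ge\E(f)$ whenever $u_n\rightharpoonup f$, and $Q_{r_n,p}(u_n)\to\E(f)$ for some $u_n\to f$. Requiring the first condition only for strongly convergent $u_n$ gives \emph{$\Gamma$-convergence}.

\begin{lemma}\label{lem:basic}
Let $1\le p<\infty$ and $u\in L^p_{loc}$.
\begin{itemize}
\item[(1)] If $d(x,y)\le r/2$, then $|u(x)-u(y)|\le Cr\,(D_ru(x)+D_ru(y))$. Here $C$ depends only on an upper bound for $\nu(B(x,2r))/\nu(B(x,r/2))$.
\item[(2)] There is a locally Lipschitz $w$ with $|w-u|\le Cr\,D_ru$ and $\Lip(w)\le C\,D_ru$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), compare $u(x)$ and $u(y)$ with the mean of $u$ on $B(x,r/2)$, a subset of both $B(x,r)$ and $B(y,r)$. For (2), let $w(x)=\int k(x,y)u(y)\,d\nu(y)$, where $k(x,\cdot)$ is the function $(1-2d(x,\cdot)/r)_+$ normalised to have integral one. For $x'$ near $x$, the function $k(x',\cdot)$ vanishes outside $B(x,r)$, and
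\[
k(x',\cdot)\le\frac{C}{\nu(B(x,r))},\qquad |k(x',\cdot)-k(x,\cdot)|\le\frac{C\,d(x,x')}{r\,\nu(B(x,r))}.
\]
Both estimates follow by integrating against $u-u(x)$.
\end{proof}

We use one partition of unity repeatedly. Given a bounded set $A$ and a scale $R$, take a maximal $R$-separated set $\{z_i\}_{i\ge1}\subset A$, which is finite, and put
\begin{equation}\label{eq:partition}
\theta_i=\min\Big\{1,\Big(4-\frac{2d(\cdot,z_i)}R\Big)_+\Big\},\qquad \psi_i=\frac{\theta_i}{\max\{1,\sum_j\theta_j\}},\qquad \psi_0=1-\sum_{i\ge1}\psi_i .
\end{equation}
For $i\ge1$, the function $\psi_i$ vanishes outside $B(z_i,2R)$ and is $L/R$-Lipschitz, where $L=L(c_D)$ is fixed from now on. The balls $B(z_i,9R)$ have overlap at most $C$. The function $\psi_0$ is nonnegative and vanishes on the $R/2$-neighbourhood of $\overline A$. Sums over $i$ always mean $i\ge1$.

\subsection{Tangents of a metric space}

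A sequence of pointed spaces $(X_n,d_n,\nu_n,z_n)$ converges to $(Y,d_Y,\mu,0)$ in the pointed measured Gromov-Hausdorff sense if there are $\eps_n\to0$ and Borel maps $\phi_n:B(z_n,1/\eps_n)\to Y$ with the following properties. We have $\phi_n(z_n)=0$, the map $\phi_n$ changes distances by at most $\eps_n$, its image is $\eps_n$-dense in $B(0,1/\eps_n-\eps_n)$, and $(\phi_n)_\#\nu_n\rightharpoonup\mu$. On a uniformly locally doubling class, this convergence comes from a separable metric. Write
\[
X_{z,R}=\big(X,\ d/R,\ \nu/\nu(B(z,R)),\ z\big).
\]
The phrase \emph{the tangent at $z$ is $Y$} means that $X_{z,R}\to Y$ as $R\to0$.

\subsection{Carnot groups}

Let $G$ be a nontrivial Carnot group with a left-invariant distance $d_G$ which is homogeneous under the dilations. Finite-dimensional normed spaces are included. This class is natural here, because in a geodesic doubling space almost every unique tangent belongs to it \cite{LeD}. We write $|h|=d_G(0,h)$ and $B_t=B(0,t)$. We equip $G$ with the Haar measure $\mu$ such that $\mu(B_t)=t^q$, where $q$ is the homogeneous dimension. This measure is also right-invariant.

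A \emph{linear function} is a continuous homomorphism $\ell:G\to\R$. Its Lipschitz constant is $\|\ell\|=\max_{|h|=1}\ell(h)$.

\begin{definition}
The group $G$ is \emph{$p$-isotropic} if there is a constant $C_{p,G}$ such that $\int_{B_1}|\ell|^p\,d\mu=C_{p,G}\|\ell\|^p$ for all linear $\ell$.
\end{definition}

This holds for every $p$ if the isometric automorphisms act transitively on $\{\|\ell\|=1\}$. Examples are Euclidean spaces, Heisenberg groups with the Carnot-Carath\'eodory or Kor\'anyi distance, and free sub-Riemannian Carnot groups of any step. If $\|\ell\|=1$ and $\ell(h)=|h|=1/2$, then $\ell\ge1/4$ on $B(h,1/4)$. A tangent of $X$ has $2^q\le c_D$, and therefore
\begin{equation}\label{eq:kappabounds}
4^{-p}c_D^{-2}\le C_{p,G}\le1 .
\end{equation}

\begin{lemma}\label{lem:measurable}
If the tangent $G_x$ is a $p$-isotropic Carnot group for a.e.\ $x$, then $x\mapsto C_{p,G_x}$ is measurable.
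\end{lemma}

\begin{proof}
The map $x\mapsto G_x$ is an a.e.\ limit of the Borel maps $x\mapsto X_{x,1/n}$. So it suffices to prove that $C_{p,G}$ is upper semicontinuous in $G$. Let $G_n\to G$ and $C_{p,G_n}\to a$. Linear functions of norm one on $G_n$ subconverge to a $1$-Lipschitz $u$ on $G$ with $(D_su)^p\equiv a$ for all $s$. Letting $s\to0$ at a point of Pansu differentiability \cite{Pan} gives $a\le C_{p,G}$.
\end{proof}

Below, $C_G$ denotes constants depending only on $G$ and $p\in[1,\infty)$.

\begin{lemma}\label{lem:carnot}
There is $t_G\in(0,1/4)$ such that for $0<s\le t\le t_G$ and $u\in L^p(B_9)$,
\[
\|D_tu\|_{L^p(B_7)}+\inf_{c\in\R}\|u-c\|_{L^p(B_6)}\le C_G\|D_su\|_{L^p(B_8)} .
\]
\end{lemma}

\begin{proof}
The distance $d_G$ is bi-Lipschitz equivalent to a geodesic one. Hence each $h\in B_t$ is a product $h_1\cdots h_m$ with $|h_j|\le s/2$ and $m\le C_Gt/s$. For small $t_G$ all partial products lie in $B_1$. Lemma \ref{lem:basic}(1) and right-invariance of $\mu$ give
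\[
\|u(\cdot\,h)-u\|_{L^p(B_7)}\le C_G\,ms\,\|D_su\|_{L^p(B_8)}\le C_G\,t\,\|D_su\|_{L^p(B_8)} .
\]
Averaging the $p$-th power over $h\in B_t$ bounds the first term.

The ball $B_6$ is connected, since dilations contract it to $0$. Cover it by finitely many balls of radius $t_G/4$ centred in $B_6$. If two of them, $U$ and $U'$, intersect, then $\int_U\int_{U'}|u(x)-u(y)|^p\le C_G\int_{B_7}(D_{t_G}u)^p$. Chaining these balls bounds the second term.
\end{proof}

For smooth $v$, let $dv(x)$ be its horizontal differential, which is a linear function. Let $\mathcal S_M$ be the class of smooth $v:G\to\R$ such that, for $x\in B_5$ and $|h|\le1$,
\[
|v(x)|+\|dv(x)\|\le M,\quad \|dv(xh)-dv(x)\|\le M|h|,\quad |v(xh)-v(x)-dv(x)(h)|\le M|h|^2 .
\]
By Taylor's formula, a local $C^2$ bound in exponential coordinates implies membership in some $\mathcal S_M$. If $G$ is $p$-isotropic, then
\begin{equation}\label{eq:taylor}
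\big|D_sv-C_{p,G}^{1/p}\|dv\|\big|\le Ms\quad\text{on }B_5,\qquad\text{for }v\in\mathcal S_M,\ s\le1 .
\end{equation}

\section{Bourgain-Brezis-Mironescu approach}\label{sec:main}

We first prove two approximation statements on a single ball close to the tangent. We then glue them to obtain the lower and the upper bound, and finally pass from variational to pointwise convergence. Up to and including Lemma \ref{lem:glue} we allow $p=1$.

Let $(X_n,d_n,\nu_n,z_n)\to G$, with maps $\phi=\phi_n$. We write $o(1)$ for quantities which tend to zero as $n\to\infty$, uniformly in the points and functions under consideration, when the other parameters are fixed. The first lemma moves a smooth function from $G$ to $X_n$ with almost no increase of the slope.

\begin{lemma}\label{lem:transplant}
Fix $M$. For large $n$ and every $v\in\mathcal S_M$ there is a locally Lipschitz function $\overline v$ on $B(z_n,4)$ with
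\[
|\overline v-v\circ\phi|\le o(1),\qquad \Lip(\overline v)\le\|dv\|\circ\phi+o(1).
\]
\end{lemma}

\begin{proof}
Fix $\sigma\in(0,1/2)$, put $\lambda(y)=\|dv(\phi y)\|+(M+1)\sigma$, and define
\[
\overline v(x)=\inf\{v(\phi y)+\lambda(y)\,d_n(x,y):\ d_n(x,y)<\sigma\}.
\]
The expression in braces is at least $v(\phi x)+\sigma d_n(x,y)-o(1)$, and equals $v(\phi x)$ for $y=x$. Hence $|\overline v-v\circ\phi|\le o(1)$, and for large $n$ the infimum may be restricted to $d_n(x,y)<\sigma/2$. Such a point $y$ is also a competitor for every $x'\in B(x,\sigma/2)$. Exchanging the roles of $x$ and $x'$, we get $|\overline v(x)-\overline v(x')|\le d_n(x,x')\sup_{B(x,\sigma)}\lambda$. This supremum is at most $\|dv(\phi x)\|+(2M+1)\sigma+o(1)$. It remains to let $\sigma=\sigma_n\to0$ slowly enough.
\end{proof}

The next proposition is the main step. The use of convolution and Jensen's inequality on the model space comes from the Euclidean theory, see \cite{Pon}; for Carnot groups compare \cite{Bar}.

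\begin{proposition}\label{prop:local}
Let $G$ be $p$-isotropic, $\kappa=C_{p,G}$ and $\eps\in(0,1)$. There is $s_0\in(0,\eps)$ such that, for every $s\le s_0$ and every sequence $X_n\to G$, the following hold for all large $n$.
\begin{itemize}
\item[(L)] Let $u\in L^p_{loc}(X_n)$ satisfy $\int_{B(z_n,9)}(D_su)^p\,d\nu_n\le1$. Let $\psi:X_n\to[0,1]$ be $L$-Lipschitz and vanish outside $B(z_n,2)$. Then there is a locally Lipschitz $\overline v$ on $B(z_n,3)$ with
\[
\|\overline v-u\|_{L^p(B(z_n,3))}\le\eps,\qquad \kappa\int\psi\Lip(\overline v)^p\,d\nu_n\le\int\psi\,(D_su)^p\,d\nu_n+\eps .
\]
\item[(U)] Let $u$ be $1$-Lipschitz on $B(z_n,9)$. Then there is a locally Lipschitz $\overline v$ on $B(z_n,3)$ with $|\overline v-u|\le\eps$ and $\Lip(\overline v)\le1+\eps$, such that $D_s\overline v\le\kappa^{1/p}+\eps$ on $B(z_n,2)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $0<s\le\tau\le t_G/2$. Choose a smooth compactly supported probability density $\varrho$ on $G$ such that $d_G(gx,x)\le\tau$ for $g\in\operatorname{supp}\varrho$ and $x\in B_5$. For $\widetilde u\in L^p(B_6)$ put
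\[
T\widetilde u(x)=\int\varrho(g)\,(\widetilde u\chi_{B_6})(gx)\,d\mu(g).
\]
The cutoff has no effect for $x\in B_5$. The operator $T$ maps each bounded subset of $L^p(B_6)$ into some class $\mathcal S_M$, where $M$ depends on $\tau$ but not on $s$.

The ball $B_{10}$ has finite Borel partitions of arbitrarily small mesh into sets of positive measure with negligible boundary. By weak convergence and a diagonal choice, we get partitions $\mathcal P_n$ with mesh $o(1)$ such that the sets $P^n=\phi^{-1}(P)$ satisfy
\begin{equation}\label{eq:cells}
\nu_n(P^n)=(1+o(1))\,\mu(P)\qquad\text{for all }P\in\mathcal P_n .
\end{equation}
In particular, $\nu_n(B(x,t))=t^q+o(1)$ for $x\in B(z_n,9)$ and $t\le1/2$.

\emph{Proof of} (L). Let $\widetilde u$ be equal on each $P\in\mathcal P_n$ to the mean $u_P$ of $u$ over $P^n$. Choose $s'<s$ with $s'=s-o(1)$ such that $\operatorname{dist}(P,P')<s'$ implies $d_n<s$ on $P^n\times(P')^n$. Put $e=(D_{s'}\widetilde u)^p$. If $P$ meets $B_8$, then Jensen's inequality and \eqref{eq:cells} give
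\begin{equation}\label{eq:cellenergy}
\begin{split}
\int_Pe\,d\mu&\le (s')^{-p-q}\sum_{\operatorname{dist}(P,P')<s'}\mu(P)\mu(P')\,|u_P-u_{P'}|^p\\
&\le(1+o(1))\,s^{-p-q}\int_{P^n}\int_{B(x,s)}|u(x)-u(y)|^p\,d\nu_n(y)\,d\nu_n(x)\\
&\le(1+o(1))\int_{P^n}(D_su)^p\,d\nu_n .
\end{split}
\end{equation}
Thus $\int_{B_8}e\,d\mu\le2$. By Lemma \ref{lem:carnot}, after subtracting a constant from $u$ we have $\|\widetilde u\|_{L^p(B_6)}\le C_G$. So $v=T\widetilde u$ belongs to $\mathcal S_M$ with $M=M(G,p,\tau)$. Let $\overline v$ be given by Lemma \ref{lem:transplant}.

We first estimate $\overline v-u$. Apply Lemma \ref{lem:basic}(1) to $x,y\in P^n$ and average over $y$. This gives $\|u-\widetilde u\circ\phi\|_{L^p(B(z_n,3))}\le C_Gs$. Next, apply the same lemma in $G$, with radius $2\tau$, to the points $x$ and $gx$. Together with Lemma \ref{lem:carnot} this gives
\[
\|v-\widetilde u\|_{L^p(B_5)}\le C_G\,\tau\,\|D_{2\tau}\widetilde u\|_{L^p(B_7)}\le C_G\tau .
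\]
On each cell inside $B_5$, the function $\widetilde u$ is constant and $v$ has oscillation $o(1)$. By \eqref{eq:cells} we conclude that
\begin{equation}\label{eq:L1}
\|\overline v-u\|_{L^p(B(z_n,3))}\le C_G\tau+o(1).
\end{equation}

We turn to the energy. Left translations are isometries preserving $\mu$. Hence \eqref{eq:taylor} and Jensen's inequality give, for $x\in B_3$,
\[
\kappa\|dv(x)\|^p\le(D_{s'}v(x))^p+C_Ms\le\int\varrho(g)\,e(gx)\,d\mu(g)+C_Ms ,
\]
where $C_M$ depends on $M$, $G$ and $p$. Let $\widetilde\psi$ be equal on each $P$ to $\sup_{P^n}\psi$. It vanishes outside $B_3$, and $\widetilde\psi(x)\le\widetilde\psi(gx)+L\tau+o(1)$ for $x\in B_3$ and $g\in\operatorname{supp}\varrho$. Therefore
\begin{equation}\label{eq:L2}
\begin{split}
\kappa\int\psi\Lip(\overline v)^p\,d\nu_n&\le\kappa\int\widetilde\psi\,\|dv\|^p\,d\mu+o(1)\\
&\le\int\widetilde\psi\,e\,d\mu+2L\tau+C_Ms+o(1)\\
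&\le\int\psi\,(D_su)^p\,d\nu_n+2L\tau+C_Ms+o(1),
\end{split}
\end{equation}
where the last step uses \eqref{eq:cellenergy}. Choosing first $\tau$, then $s_0$, and then $n$, we obtain (L) from \eqref{eq:L1} and \eqref{eq:L2}.

\emph{Proof of} (U). Assume $u(z_n)=0$ and put $\widetilde u(h)=\inf_{y\in B(z_n,9)}\{u(y)+d_G(h,\phi y)\}$. This function is $1$-Lipschitz on $G$, and $|\widetilde u\circ\phi-u|\le o(1)$ on $B(z_n,9)$. The function $v=T\widetilde u$ belongs to some $\mathcal S_M$ with $M=M(G,p,\tau)$. On $B_5$ it is $1$-Lipschitz and satisfies $|v-\widetilde u|\le\tau$. Lemma \ref{lem:transplant} gives $\overline v$ with $|\overline v-u|\le\tau+o(1)$ and $\Lip(\overline v)\le1+o(1)$. Finally, by \eqref{eq:cells} and \eqref{eq:taylor}, on $B(z_n,2)$ we have
\[
D_s\overline v=(D_sv)\circ\phi+o(1)\le\kappa^{1/p}+Ms+o(1).
\]
We choose the parameters in the same order as before.
\end{proof}

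For $s\le\eps<1$, we call $z\in X$ \emph{$(\eps,s)$-good at scale $R$}, with a constant $\kappa(z)$ obeying the bounds \eqref{eq:kappabounds}, if $X_{z,R}$ satisfies (L) and (U) with $\kappa=\kappa(z)$.

\begin{lemma}\label{lem:glue}
Suppose that every point of a bounded set $A$ is $(\eps,s)$-good at scale $R$. Put $r=sR$ and $\kappa_R(x)=\inf\{\kappa(z):z\in A\cap B(x,2R)\}$. If $u\in L^p$ and $Q_{r,p}(u)\le m$, then there is a locally Lipschitz function $g$ on $X$ with
\[
\|g-u\|_p\le C_mR,\qquad\|\Lip(g)\|_p\le C_m,\qquad\int_{\overline A}\kappa_R\Lip(g)^p\,d\nu\le Q_{r,p}(u)+C_m\eps ,
\]
where $C_m$ depends only on $p$, $c_D$ and $m$.
\end{lemma}

\begin{proof}
Take the partition \eqref{eq:partition}. Choose numbers $m_i>\int_{B(z_i,9R)}(D_ru)^p\,d\nu$ with $\sum m_i\le C_m$. After rescaling, (L) provides functions $v_i$ on $B(z_i,3R)$ such that
\begin{gather}
\int_{B(z_i,3R)}|v_i-u|^p\,d\nu\le(\eps R)^pm_i,\label{eq:vi1}\\
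\kappa(z_i)\int\psi_i\Lip(v_i)^p\,d\nu\le\int\psi_i(D_ru)^p\,d\nu+\eps m_i .\label{eq:vi2}
\end{gather}
Let $w$ be given by Lemma \ref{lem:basic}(2), so that $\|w-u\|_p\le C_m\eps R$ and $\|\Lip(w)\|_p\le C_m$. Put $g=w+\sum\psi_i(v_i-w)$. The first assertion follows from \eqref{eq:vi1}. Moreover,
\[
\Lip(g)\le\psi_0\Lip(w)+\sum\psi_i\Lip(v_i)+\frac LR\sum\chi_{B(z_i,3R)}|v_i-w| .
\]
By \eqref{eq:vi1} and bounded overlap, the last term has $L^p$ norm at most $C_m\eps$. By convexity, $(\sum\psi_i\Lip(v_i))^p\le\sum\psi_i\Lip(v_i)^p$. Summing \eqref{eq:vi2} and using \eqref{eq:kappabounds} gives the second assertion. It also gives the third, because on $\overline A$ we have $\psi_0=0$ and $\kappa_R\psi_i\le\kappa(z_i)\psi_i$.
\end{proof}

For the rest of this section, $p>1$ and the tangent at a.e.\ $x$ is a $p$-isotropic Carnot group $G_x$. We put $\kappa(x)=C_{p,G_x}$ and
\begin{equation}\label{eq:energy}
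\E_p(f)=\int_X\kappa\,|\nabla f|^p\,d\nu\quad\text{for }f\in W^{1,p},\qquad\E_p(f)=\infty\quad\text{otherwise}.
\end{equation}

\begin{lemma}\label{lem:select}
Let $\Omega$ be a ball and $\eps\in(0,1)$. There are $s\le\eps$, $R_0>0$ and $A\subset\Omega$ such that $\nu(\Omega\setminus\overline A)<\eps$, the restriction of $\kappa$ to $\overline A$ is continuous, and every point of $A$ is $(\eps,s)$-good at all scales $R\le R_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:measurable} and Lusin's theorem, there is a compact $K\subset\Omega$ with $\nu(\Omega\setminus K)<\eps/2$ on which $\kappa$ is defined and continuous. Let $A_{k,l}$ be the set of $z\in K$ which are $(\eps,1/k)$-good at all scales $R\le1/l$. By Proposition \ref{prop:local}, every point of $K$ belongs to the Borel set $F_k=\bigcup_l\overline{A_{k,l}}$ for all large $k$. Hence $\nu(K\setminus F_k)<\eps/2$ for some $k$. The union is increasing, so $A=A_{k,l}$ works for large $l$.
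\end{proof}

\begin{proposition}\label{prop:liminf}
If $r_n\to0$ and $u_n\rightharpoonup f$ in $L^p$, then $\E_p(f)\le\liminf Q_{r_n,p}(u_n)$.
\end{proposition}

\begin{proof}
We may assume that $Q_{r_n,p}(u_n)$ converges and is bounded by $m$. Fix $\Omega$ and $\eps$, and take $s$ and $A$ from Lemma \ref{lem:select}. For large $n$, apply Lemma \ref{lem:glue} to $u_n$ with $R_n=r_n/s$. The resulting functions satisfy $g_n\rightharpoonup f$, and $\Lip(g_n)\rightharpoonup h$ along a subsequence. By (S1), $f\in W^{1,p}$ and $|\nabla f|\le h$. Since $\kappa_{R_n}\to\kappa$ uniformly on $\overline A$,
\[
\int_{\overline A}\kappa|\nabla f|^p\,d\nu\le\liminf_n\int_{\overline A}\kappa_{R_n}\Lip(g_n)^p\,d\nu\le\lim_nQ_{r_n,p}(u_n)+C_m\eps .
\]
Let $\eps\to0$, and then let $\Omega$ exhaust $X$.
\end{proof}

In the upper bound we also control the slope of the recovery functions. This is what will give pointwise convergence.

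\begin{proposition}\label{prop:limsup}
For every $f\in W^{1,p}$ there are Lipschitz functions $f_r$ with bounded support such that, as $r\to0$,
\[
\|f_r-f\|_p+\big\|(D_rf_r-\kappa^{1/p}|\nabla f|)_+\big\|_p+\big\|(\Lip(f_r)-|\nabla f|)_+\big\|_p\to0 .
\]
\end{proposition}

\begin{proof}
By (S2) and a diagonal argument, it suffices to take $f$ Lipschitz with bounded support, to replace $|\nabla f|$ by $\Lip_a(f)$, and to make the upper limit of the displayed sum arbitrarily small. We may assume that $f$ is $1$-Lipschitz.

Let $\Omega$ be a ball containing the $1$-neighbourhood of the support. Fix $\eps$, take $s$ and $A$ from Lemma \ref{lem:select}, and use \eqref{eq:partition} with $R=r/s$. Let $L_i\le1$ be the Lipschitz constant of $f$ on $B(z_i,9R)$. For small $r$, property (U) gives $v_i$ on $B(z_i,3R)$ with
\[
|v_i-f|\le\eps RL_i,\qquad\Lip(v_i)\le(1+\eps)L_i,\qquad D_rv_i\le(\kappa(z_i)^{1/p}+\eps)L_i\ \text{ on }B(z_i,2R).
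\]
(If $L_i=0$, take $v_i=f$.) Put $f_r=f+\sum\psi_i(v_i-f)$. Then $f_r\to f$ uniformly. For $d(x,y)<r$,
\begin{multline*}
f_r(y)-f_r(x)=\psi_0(x)(f(y)-f(x))+\sum\psi_i(x)(v_i(y)-v_i(x))\\
+\sum(\psi_i(y)-\psi_i(x))(v_i(y)-f(y)),
\end{multline*}
and the last sum is at most $C\eps\,d(x,y)$ in absolute value. Consequently, $D_rf_r$ and $\Lip(f_r)$ are bounded by $C$, and for small $r$ they vanish outside $\Omega$, as does $f_r$. At each $x\in\overline A$ we have
\[
\limsup_{r\to0}D_rf_r(x)\le\kappa(x)^{1/p}\Lip_a(f)(x)+C\eps,\qquad\limsup_{r\to0}\Lip(f_r)(x)\le\Lip_a(f)(x)+C\eps .
\]
By Fatou's lemma, the upper limit of the sum is at most $C\eps\,\nu(\Omega)^{1/p}+C\eps^{1/p}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $1<p<\infty$. Let $(X,d,\nu)$ be complete and locally doubling, and suppose that at $\nu$-a.e.\ $x$ the tangent is a $p$-isotropic Carnot group $G_x$. Then $Q_{r,p}$ converges in the sense of Mosco on $L^p(X,\nu)$ to the functional $\E_p$ in \eqref{eq:energy}. Moreover, the following are equivalent:
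\begin{itemize}
\item[(a)] $\lim_{r\to0}Q_{r,p}(f)=\E_p(f)$ for every $f\in L^p$;
\item[(b)] $\limsup_{r\to0}Q_{r,p}(f)<\infty$ for every $f\in W^{1,p}$;
\item[(c)] $D_rf\to\kappa^{1/p}|\nabla f|$ in $L^p$ for every $f\in W^{1,p}$.
\end{itemize}
They hold if $X$ supports a local $(1,p)$-Poincar\'e inequality.
\end{theorem}

\begin{proof}
Mosco convergence follows from Propositions \ref{prop:liminf} and \ref{prop:limsup}. Clearly (a) implies (b). Also (c) implies (a), because Proposition \ref{prop:liminf} covers $f\notin W^{1,p}$.

Assume (b). By Fubini's theorem and doubling, $Q_{r,p}(u)\le Cr^{-p}\|u\|_p^p$. So the seminorms $Q_{r,p}^{1/p}$, $r\le1$, are continuous and pointwise bounded on $W^{1,p}$. By the Banach-Steinhaus theorem there is $C_X$ such that
\begin{equation}\label{eq:ubp}
\|D_ru\|_p\le C_X\|u\|_{W^{1,p}}\qquad\text{for }u\in W^{1,p},\ r\le1 .
\end{equation}
Next, as in \cite{ACdM}, we use that Clarkson's inequalities pass to $\Gamma$-limits. Each $Q_{r,p}^{1/p}$ is the $L^p$ norm of a linear image of its argument. Applying these inequalities to recovery sequences of $f,g\in W^{1,p}$ and using Proposition \ref{prop:liminf}, we get
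\[
\E_p\Big(\frac{f+g}2\Big)^\alpha+\E_p\Big(\frac{f-g}2\Big)^\alpha\le\Big(\frac{\E_p(f)+\E_p(g)}2\Big)^\alpha,\qquad\alpha=\max\Big\{1,\frac1{p-1}\Big\}.
\]
Take $g=f_r$ from Proposition \ref{prop:limsup}. The bound on $\Lip(f_r)$ gives $\limsup\E_p(f_r)\le\E_p(f)$. A $\Gamma$-limit is lower semicontinuous, so $\liminf\E_p((f+f_r)/2)\ge\E_p(f)$. Hence $\E_p(f-f_r)\to0$, and by \eqref{eq:kappabounds}, $f_r\to f$ in $W^{1,p}$. Now \eqref{eq:ubp} gives
\[
\|D_rf-D_rf_r\|_p\le\|D_r(f-f_r)\|_p\to0 .
\]
With $h=\kappa^{1/p}|\nabla f|$, it follows that $(D_rf-h)_+\to0$ in $L^p$. On the other hand, $\liminf\|D_rf\|_p\ge\|h\|_p$ by Proposition \ref{prop:liminf}. Thus $h_r=\min\{D_rf,h\}$ satisfies $\|h_r\|_p\to\|h\|_p$. Since $(h-h_r)^p\le h^p-h_r^p$, we get $h_r\to h$ in $L^p$, which proves (c).

Finally, a $(1,p)$-Poincar\'e inequality improves to a $(p,p)$-inequality \cite{HaK}. Summing the latter over a cover by balls of radius $2r$ with bounded overlap gives $Q_{r,p}(f)\le C_X\int\Lip(f)^p\,d\nu$ for Lipschitz $f$ and small $r$. By (S2), this yields (b); compare \cite[Lemma 3.4]{Gor}.
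\end{proof}

\section{Comments and extensions}\label{sec:comments}

\subsection{The role of the assumptions}

Condition (b) is weaker than the Poincar\'e inequality, but it is not automatic.

\begin{example}
Let $X$ consist of two copies of $\R^N$ glued at the origin, and let $1<p<N$. The origin has zero $p$-capacity, so there is no $(1,p)$-Poincar\'e inequality. If $f\in W^{1,p}$ has restrictions $f_1,f_2$, then pairs of points from different copies contribute to $Q_{r,p}(f)$ at most $Cr^{-p}\int_{B(0,r)}(|f_1|^p+|f_2|^p)$. This is bounded by Hardy's inequality. So (b) holds, and $Q_{r,p}(f)\to C_{p,N}\Ch_p(f)$ for every $f$.
\end{example}

\begin{example}
Let $X\subset\R$ be an Ahlfors $1$-regular Cantor set with the Lebesgue measure. The tangent at density points is $\R$. Locally constant functions are dense in $L^p$, so the Mosco limit $\E_p$ is zero. However, $f(x)=x$ satisfies $Q_{r,p}(f)\to C_{p,1}\nu(X)>0$.
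\end{example}

The tangent may depend on the point. On the space glued from $\R^4$ and the Heisenberg group in \cite[Example 4.4]{Gor}, Theorem \ref{thm:main} identifies the Mosco limit for all $p>1$, and the pointwise limit for all functions when $p>3$.

Isotropy is necessary for a limit of the form $\int\kappa|\nabla f|^p$, already when $X=G$. Indeed, for $f\in C_c^\infty(G)$ we have $|\nabla f|=\|df\|$ and $Q_{r,p}(f)\to\int_G\int_{B_1}|df(x)(h)|^p\,d\mu(h)\,d\mu(x)$. It suffices to test with $f=\Lambda^{-1}\zeta\sin(\Lambda\ell)$, where $\zeta\in C_c^\infty(G)$, and to let $\Lambda\to\infty$.

\subsection{Fractional seminorms}

Statement (c) allows us to change the kernel. We illustrate this with the seminorms of \cite{dMS}.

\begin{corollary}
In Theorem \ref{thm:main}, suppose that $\nu$ is doubling and that {\rm(b)} holds. Let $q(x)$ be the homogeneous dimension of $G_x$. Then, for $f\in W^{1,p}$,
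\[
\lim_{s\nearrow1}(1-s)\int_X\int_X\frac{|f(x)-f(y)|^p}{d(x,y)^{sp}\,\nu(B(x,d(x,y)))}\,d\nu(y)\,d\nu(x)=\int_X\frac{p+q}{p}\,\kappa\,|\nabla f|^p\,d\nu .
\]
\end{corollary}

\begin{proof}
The probability measures $p(1-s)r^{p(1-s)-1}dr$ on $(0,1)$ concentrate at $0$. Averaging (c) against them gives, for every bounded measurable $a\ge0$,
\begin{equation}\label{eq:frac}
p(1-s)\iint_{d(x,y)<1}a(x)\,|f(x)-f(y)|^p\,k_s(x,d(x,y))\,d\nu\,d\nu\to\int a\,\kappa\,|\nabla f|^p\,d\nu,
\end{equation}
where $k_s(x,t)=\int_t^1r^{-sp-1}\nu(B(x,r))^{-1}dr$. The ratio of $k_s$ to the kernel in the statement is
\[
\int_1^{1/t}\lambda^{-sp-1}\,\frac{\nu(B(x,t))}{\nu(B(x,\lambda t))}\,d\lambda .
\]
It is bounded below for $t<1/2$, and for a.e.\ $x$ it tends to $1/(p+q(x))$ as $(t,s)\to(0,1)$. By Egorov's theorem, the convergence is uniform on a set $F$ with $\int_{X\setminus F}|\nabla f|^p\,d\nu$ arbitrarily small. For both kernels and any fixed $\delta>0$, pairs with $d(x,y)\ge\delta$ contribute $O(1-s)$. It remains to use \eqref{eq:frac} with $a=(p+q)\chi_F$ for the main term, and with $a=\chi_{X\setminus F}$ for the error.
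\end{proof}

\subsection{Functions of bounded variation on RCD spaces}

In this subsection $p=1$, and $X$ is an RCD$(K,N)$ space with $N<\infty$ and essential dimension $n\ge1$. Thus the tangent is $\R^n$ almost everywhere \cite{BS}. A pointwise formula with the heat kernel in place of averages on balls was obtained in \cite{BPP}. Constants may now depend on $K$ and $N$. For a set $E$ of finite measure and finite perimeter we write $P_E=|D\chi_E|$. We use the following known facts.

\begin{itemize}
\item[(R1)] The space is locally doubling and supports a local $(1,1)$-Poincar\'e inequality \cite{Raj}. Hence there is $\Lambda$ such that $\int_{B(x,r)}D_r\chi_E\,d\nu\le CP_E(B(x,\Lambda r))$ for $r\le1$. In particular, $Q_{r,1}(\chi_E)\le CP_E(X)$.

\item[(R2)] At $P_E$-a.e.\ $z$ the tangent is $\R^n$. Moreover, every sequence $R\to0$ has a subsequence along which $\chi_E\nu/\nu(B(z,R))$ and $RP_E/\nu(B(z,R))$ converge weakly, under the approximating maps, to $\chi_H\mu$ and $P_H$. Here $H$ is a half-space with $0\in\partial H$. See \cite[Section 4]{ABS} for the convergence of perimeters, \cite[Section 3]{BPS1} for the half-space, and \cite{BPS2} for its dimension.

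\item[(R3)] Suppose that the tangent at $z$ is $\R^n$, and let $\eta>0$. For every small $\rho$ there are $R_0>0$ and countably many balls $B(y_i,t_i)$ with $t_i\le1$ and
\[
\sum_i\frac{\nu(B(y_i,t_i))}{t_i}\le\eta\,\frac{\nu(B(z,\rho))}{\rho},
\]
such that $X_{x,R}$ is $\eta$-close to $\R^n$ for all $R\le R_0$ and all $x\in B(z,\rho)$ outside these balls.
\end{itemize}

Fact (R3) combines results of \cite[Section 3]{BPS1} as follows. For any $\delta>0$ and small $\rho$ there is a $\delta$-splitting map $B(z,4\rho)\to\R^n$ \cite[Proposition 3.9]{BPS1}. By the propagation result in that section, it is $C\delta^{1/4}$-splitting on all balls $B(x,t)$ with $t<\rho$, for $x\in B(z,\rho)$ outside a set of codimension-one Hausdorff content at most $C\sqrt\delta\,\nu(B(z,\rho))/\rho$. For such $x$, every limit of $X_{x,R}$ as $\delta\to0$ and $R/\rho\to0$ has the form $\R^n\times Z$ \cite[Proposition 3.7]{BPS1}. The factor $Z$ is a point, since the essential dimension is lower semicontinuous \cite{Kit}.

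\begin{theorem}\label{thm:rcd}
Let $X$ be an RCD$(K,N)$ space of essential dimension $n\ge1$, with $N<\infty$. Then $Q_{r,1}$ converges to $C_{1,n}|Df|(X)$ on $L^1(X,\nu)$, pointwise and in the sense of $\Gamma$-convergence. For $1<p<\infty$, the functionals $Q_{r,p}$ converge to $C_{p,n}\Ch_p$, pointwise and in the sense of Mosco.
\end{theorem}

\begin{proof}
The case $p>1$ is Theorem \ref{thm:main}. Let $p=1$ and $\kappa=C_{1,n}$.

\emph{Step 1: $\limsup_{r\to0}Q_{r,1}(\chi_E)\le\kappa P_E(X)$.} Fix $s<1/(2\Lambda)$, where we may assume $\Lambda\ge1$. In $\R^n$, the function $D_s\chi_H$ vanishes at distance at least $s$ from $\partial H$. Its integral along each line normal to $\partial H$ is $s^{-1}\fint_{B_s}|h_n|\,dh=\kappa$. So, if $\psi$ is $L$-Lipschitz, takes values in $[0,1]$ and vanishes outside $B_2$, then
\[
\int\psi\,D_s\chi_H\,d\mu\le\kappa\int\psi\,dP_H+Ls\,P_H(B_2).
\]
We transfer this to $X$ using (R2) and the Arzel\`a-Ascoli theorem. The left side passes to the limit because $|\chi_E(x)-\chi_E(y)|=\chi_E(x)\chi_{X\setminus E}(y)+\chi_{X\setminus E}(x)\chi_E(y)$, and the corresponding product measures converge weakly. Thus for $P_E$-a.e.\ $z$ and all small $R$,
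\begin{equation}\label{eq:halfspace}
\int\psi\,D_{sR}\chi_E\,d\nu\le\kappa\int\psi\,dP_E+2Ls\,P_E(B(z,3R))
\end{equation}
for all $L/R$-Lipschitz $\psi:X\to[0,1]$ vanishing outside $B(z,2R)$.

As in Lemma \ref{lem:select}, choose a bounded set $A$ with $P_E(X\setminus\overline A)<s$ on which the threshold for $R$ is uniform. Use \eqref{eq:partition} with $R=r/s$ and sum \eqref{eq:halfspace} over the $\psi_i$. To estimate the remaining term, cover $\{\psi_0>0\}$ by balls of radius $r$ with $r$-separated centres in that set. Their $\Lambda$-fold enlargements miss $\overline A$, so (R1) gives $\int\psi_0D_r\chi_E\,d\nu\le Cs$. Altogether, $\limsup Q_{r,1}(\chi_E)\le(\kappa+Cs)P_E(X)+Cs$. Let $s\to0$.

\emph{Step 2: if $\chi_{E_k}\to\chi_E$ in $L^1$, $r_k\to0$ and $Q_{r_k,1}(\chi_{E_k})\to m<\infty$, then $\kappa P_E(X)\le m$.} By Lemma \ref{lem:basic}(2), $E$ has finite perimeter and $P_E(X)\le Cm$. In this step $C$ may depend on $m$. Fix $\eps\in(0,1)$. By Proposition \ref{prop:local} there are $s,\eta\le\eps$ such that $x$ is $(\eps,s)$-good at scale $R$, with constant $\kappa$, whenever $X_{x,R}$ is $\eta$-close to $\R^n$.

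By (R2), $\rho P_E(B(z,\rho))/\nu(B(z,\rho))$ tends to a positive dimensional constant for $P_E$-a.e.\ $z$. In particular, $P_E$ is asymptotically doubling and Vitali's covering theorem applies to it. Choose finitely many disjoint open balls $B(z_j,\rho_j)$, each as in (R3), whose union $\Omega$ satisfies
\[
P_E(X\setminus\Omega)\le\eps,\qquad\sum_j\frac{\nu(B(z_j,\rho_j))}{\rho_j}\le C .
\]
By the coarea formula, each exceptional ball $B(y_i,t_i)$ can be enlarged by a factor at most $2$ so that its perimeter is at most $C\nu(B(y_i,t_i))/t_i$. The union $U$ of all the enlarged balls satisfies $\nu(U)+P_U(X)\le C\eps$.

Apply Lemma \ref{lem:glue} to $\chi_{E_k}$ with $A=\Omega\setminus U$ and $R=r_k/s$, and truncate the resulting functions to $[0,1]$. We obtain $g_k\to\chi_E$ in $L^1$ with $\limsup_k\kappa\int_{\Omega\setminus U}\Lip(g_k)\,d\nu\le m+C\eps$. By the Leibniz rule,
\[
|D(g_k\chi_{X\setminus U})|(\Omega)\le\int_{\Omega\setminus U}\Lip(g_k)\,d\nu+P_U(X).
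\]
Lower semicontinuity gives $\kappa P_{E\setminus U}(\Omega)\le m+C\eps$. Also $P_{E\setminus U}(X\setminus\Omega)\le P_E(X\setminus\Omega)+P_U(X)\le C\eps$. As $\eps\to0$, the sets $E\setminus U$ converge to $E$ in measure, and lower semicontinuity proves the claim.

\emph{Step 3.} For $f\in L^1$,
\[
Q_{r,1}(f)=\int_0^\infty\big(Q_{r,1}(\chi_{\{f>t\}})+Q_{r,1}(\chi_{\{f<-t\}})\big)\,dt ,
\]
and the same identity holds for the total variation. If $u_k\to f$ in $L^1$, then along a subsequence almost all these level sets converge in measure. So Step 2 and Fatou's lemma give $\liminf Q_{r_k,1}(u_k)\ge\kappa|Df|(X)$. For $f\in BV$, Step 1 and the domination in (R1) give $\limsup Q_{r,1}(f)\le\kappa|Df|(X)$. These two inequalities imply both assertions.
\end{proof}

\subsection{A space with a fixed normed tangent and no limit}

For tangents which are not isotropic, one might expect the limit to exist and to be an anisotropic energy. This is false.

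\begin{theorem}\label{thm:counter}
There are a normed space $V$ of dimension $4$ and a complete geodesic distance $d$ on $\R^4$ such that $X=(\R^4,d,\mathcal L^4)$ is doubling, supports a $(1,1)$-Poincar\'e inequality, and has tangent $V$ at every point, but the following holds. For every $p\in[1,\infty)$ there is a Lipschitz function $f$ with compact support at which $Q_{r,p}$ has neither a pointwise limit nor a $\Gamma$-limit as $r\to0$.
\end{theorem}

We use a Carnot-Carath\'eodory distance with continuous coefficients, of the type studied by Eriksson-Bique and Le Donne \cite{ELD}. As there, the Poincar\'e inequality comes from measure-preserving families of paths, a method of Lanconelli and Morbidelli \cite{LM}. The Poincar\'e inequality in \cite{ELD} assumes a power decay of the oscillation of the coefficient. Our coefficient decays much more slowly, which makes the tangent a normed space, and its range rotates as the scale decreases.

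Write points as $z=(x,y,t)\in\R\times\CC\times\R$, and let $\langle a,b\rangle=\operatorname{Re}(a\overline b)$. Given a continuous $\gamma:\R\to\CC$, call a Lipschitz curve \emph{admissible} if $\dot t=\langle\gamma(x),\dot y\rangle$. Let $d_\gamma$ be the infimum of $\int(|\dot x|+|\dot y|)$ over admissible curves joining two points.

Put $\omega=1/20$ and $\lambda_j=2^{j^2}$. For $j\ge2$, let $j^*$ be the largest power of two smaller than $j$. We take $d=d_\gamma$, where
\[
\gamma(x)=\sum_{j\ge2}j^{-2+i\omega}\sigma_j(x),\qquad\sigma_j(x)=\cos(\lambda_jx)+\tfrac12\sin^2(\lambda_jx)\cos(\lambda_{j^*}x).
\]
Note that $|\sigma_j|\le1$, that $\sigma_j$ is $2\lambda_j$-Lipschitz, and that $\sigma_j(x)=\pm1$ when $\cos(\lambda_jx)=\pm1$.

Given $z_0=(x_0,y_0,t_0)$ and any $r>0$, let $k=k(r)$ be the least integer $k\ge1$ with $\lambda_kr\ge1$. Put
\[
c=\sum_{2\le j\le k}j^{-2+i\omega}\sigma_j(x_0),\qquad\tg(x)=k^{1-i\omega}\big(\gamma(x_0+rx)-c\big).
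\]
Differentiating along admissible curves shows that the affine map
\begin{equation}\label{eq:rescale}
(x,y,t)\mapsto\frac1r\Big(x-x_0,\ k^{-i\omega}(y-y_0),\ k\big(t-t_0-\langle c,y-y_0\rangle\big)\Big)
\end{equation}
is an isometry from $(\R^4,d/r)$ onto $(\R^4,d_{\tg})$. Consider the compact symmetric convex set
\[
\Theta=\Big\{\int_1^\infty u^{-2+i\omega}\,b(u)\,du:\ b:[1,\infty)\to[-1,1]\text{ measurable}\Big\}\subset\CC .
\]

\begin{lemma}\label{lem:gamma}
The functions $\tg$ have the following properties.
\begin{itemize}
\item[(1)] On every bounded interval they are bounded uniformly in $x_0$ and $r$.
\item[(2)] For every nondegenerate compact interval $I$, we have $\conv\tg(I)\to\Theta$ in the Hausdorff distance as $r\to0$, uniformly in $x_0$.
\item[(3)] There is $c_0>0$ such that $\int_I|\tg-b|\,dx\ge c_0$ for all $x_0$ and $r$, all $b\in\CC$ and all intervals $I$ of length one.
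\end{itemize}
\end{lemma}

\begin{proof}
If $k\ge2$, then $r<1/\lambda_{k-1}$. So for bounded $x$, the terms with $j\le k-2$ contribute $O(\lambda_{k-2}/\lambda_{k-1})=O(4^{-k})$ to $\gamma(x_0+rx)-c$. The terms with $j=k-1$ and $j=k$ contribute $O(k^{-2})$. Hence
\[
\tg(x)=\sum_{j>k}a_j\,\sigma_j(x_0+rx)+O(1/k),\qquad a_j=\frac1k\Big(\frac jk\Big)^{-2+i\omega}.
\]
This gives (1).

The sets $\Theta_k=\sum_{j>k}a_j[-1,1]$ converge to $\Theta$, because their support functions are Riemann sums for that of $\Theta$. We have just seen that $\tg(I)$ lies within $O(1/k)$ of $\Theta_k$. Conversely, fix signs $\epsilon_j$ for $j>k$. Starting from the midpoint $x^{(k)}$ of $x_0+rI$, choose $x^{(j)}$ within $\pi/\lambda_j$ of $x^{(j-1)}$ with $\cos(\lambda_jx^{(j)})=\epsilon_j$. The limit $\overline x$ satisfies $|\overline x-x^{(j)}|\le2\pi/\lambda_{j+1}$. Since $\lambda_{k+1}r\ge4^k$, it lies in $x_0+rI$ for small $r$. Moreover, $\sigma_j(\overline x)=\epsilon_j+O(4^{-j})$. So $\sum a_j\epsilon_j$ is within $O(1/k)$ of $\tg(I)$. The convex hull of these sums is $\Theta_k$, and (2) follows.

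For (3), let $m$ be a power of two with $m_0k\le m<2m_0k$, where $m_0$ is a large absolute constant. Let $J$ be an interval of length $2\pi/\lambda_m$, and consider $\fint_J(\gamma-b)\cos(\lambda_mx)\,dx$. The constant $b$ contributes $0$, the terms with $j<m$ contribute $O(4^{-m})$, and the term $j=m$ contributes $O(m^{-2})$. For $j>m$, all frequencies in
\[
\sigma_j(x)=\cos(\lambda_jx)+\tfrac14\cos(\lambda_{j^*}x)-\tfrac14\cos(2\lambda_jx)\cos(\lambda_{j^*}x)
\]
are multiples of $\lambda_m$, and $\lambda_m$ itself occurs only when $j^*=m$. These terms contribute $\frac18\sum_{m<j\le2m}j^{-2+i\omega}$, which has modulus at least $1/(33m)$. For large $m_0$ we get $\fint_J|\gamma-b|\ge1/(40m)$. At least half of any interval of length $r$ can be filled by disjoint intervals $J$. So (3) holds with $c_0=1/(160m_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\emph{Step 1: doubling and the Poincar\'e inequality.} We work in $(\R^4,d_{\tg})$, with constants independent of $z_0$ and $r$. Let $z=(x,y,t)$, $h=(h_1,h_2,h_3)\in\R\times\CC\times\R$ and $a\in[0,1]$, and suppose that $\Delta=\tg(x+a)-\tg(x)\ne0$. Consider the admissible path from $z$ with six straight legs, which successively add
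\[
a\text{ to }x,\quad\frac{h_3\Delta}{|\Delta|^2}\text{ to }y,\quad-a\text{ to }x,\quad-\frac{h_3\Delta}{|\Delta|^2}\text{ to }y,\quad h_1\text{ to }x,\quad h_2\text{ to }y .
\]
The first four legs form a loop in $(x,y)$ which increases $t$ by $h_3$. The path has length $2a+2|h_3|/|\Delta|+|h_1|+|h_2|$ and ends at
\[
F(z,h)=\big(x+h_1,\ y+h_2,\ t+h_3+\langle\tg(x+h_1),h_2\rangle\big).
\]
By Lemma \ref{lem:gamma}(1) and (3), for $x$ in a bounded set, the set of $a\in[0,1]$ with $|\Delta|\ge c_0/2$ has measure bounded below.

It follows that a fixed $d_{\tg}$-ball about $0$ contains the Euclidean unit ball. By Lemma \ref{lem:gamma}(1), each $d_{\tg}$-ball about $0$ lies in a fixed Euclidean ball. Using \eqref{eq:rescale} and $k(r/2)\le k(r)+1$, we see that $\mathcal L^4(B_d(z_0,r))$ is comparable to $r^4/k(r)$, so the measure is doubling. We also see that $d$ induces the usual topology and is proper. Being a length distance, it is geodesic.

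Let $B$ be the unit ball of $d_{\tg}$ about $0$, and let $u$ be Lipschitz. For $z\in B$, the map $h\mapsto F(z,h)$ is a measure-preserving bijection, and $F(z,h)\in B$ implies $|h|\le C$. Therefore
\[
\int_B\int_B|u(z)-u(z')|\,dz'\,dz\le C\int_0^1\int_{|h|\le C}\int_{B\cap\{|\Delta|\ge c_0/2\}}\Big(\int_{\text{path}}\Lip(u)\Big)\,dz\,dh\,da .
\]
Parametrise each leg on $[0,1]$. The speeds are bounded, and the paths stay in a fixed ball $B(0,\Lambda)$. For fixed $a$, $h$ and time, the position on a leg has the form $(x+\text{const},\,y+\alpha(x),\,t+\beta(x))$. This is an injective measure-preserving function of $z$. So the right side is at most $C\int_{B(0,\Lambda)}\Lip(u)$. Scaling back gives the $(1,1)$-Poincar\'e inequality.

\emph{Step 2: the tangent.} Let $\|\cdot\|_{\mathcal B}$ be the norm on $\CC\times\R$ with unit ball
\[
\mathcal B=\conv\{(y,\langle\theta,y\rangle):\ |y|\le1,\ \theta\in\Theta\},
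\]
and let $V$ be $\R^4$ with the norm $|x|+\|(y,t)\|_{\mathcal B}$. We claim that $d_{\tg}\to d_V$ as $r\to0$, uniformly on bounded sets and uniformly in $z_0$.

By Step 1, almost minimising curves between points of a bounded set stay in a bounded set. Along them, Lemma \ref{lem:gamma}(2) gives $\|(\dot y,\dot t)\|_{\mathcal B}\le(1+o(1))|\dot y|$. Hence $d_V\le(1+o(1))\,d_{\tg}$.

Conversely, fix $\delta>0$ and points $z,z'$. By Carath\'eodory's theorem,
\[
(y'-y,\,t'-t)=\sum_{l=1}^4(w_l,\langle\theta_l,w_l\rangle),\qquad\theta_l\in\Theta,\qquad\sum_l|w_l|\le\|(y'-y,\,t'-t)\|_{\mathcal B}.
\]
By Lemma \ref{lem:gamma}(2), each $\theta_l$ is within $o(1)$ of a convex combination of three values of $\tg$ on $[x,x+\delta]$. Visit these twelve points, add the corresponding fraction of $w_l$ to $y$ at each of them, and return to $x$. This costs at most $13\delta+\sum|w_l|$ and leaves an error $o(1)$ in $t$. Remove the error by a loop from Step 1 with $a\le\delta$ and $|\Delta|\ge\frac13\operatorname{diam}\Theta$, and finally move $x$ to $x'$. Thus $d_{\tg}\le d_V+15\delta+o(1)$, which proves the claim. The map \eqref{eq:rescale} sends $\mathcal L^4$ to a multiple of itself, so the tangent at $z_0$ is $V$.

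\emph{Step 3: subsequential limits.} Let $f\in C_c^\infty(\R^4)$ and $\nabla_\gamma f=\nabla_yf+\gamma(x)\,\partial_tf\in\CC$. Along an admissible curve, the derivative of $f$ is $\partial_xf\,\dot x+\langle\nabla_\gamma f,\dot y\rangle$. So $f$ is $d$-Lipschitz, and uniformly for $z'\in B(z,r)$,
\begin{equation}\label{eq:expansion}
f(z')-f(z)=\partial_xf(z)\,(x'-x)+\langle\nabla_\gamma f(z),y'-y\rangle+o(r).
\end{equation}
Let $N(\alpha,\eta)$ be the mean of $|\alpha x+\langle\eta,y\rangle|^p$ over the unit ball of $V$. For every $e\in\CC$ with $|e|=1$ there are $r_n\to0$ with $k(r_n)^{-i\omega}\to e$. Along such a sequence, \eqref{eq:rescale}, \eqref{eq:expansion} and Step 2 give
\begin{equation}\label{eq:sublimit}
\lim_nQ_{r_n,p}(f)=\int N(\partial_xf,\,e\nabla_\gamma f)\,dz .
\end{equation}
We claim that, in addition,
\begin{equation}\label{eq:subliminf}
\liminf_nQ_{r_n,p}(u_n)\ge\int N(0,\,e\nabla_\gamma f)\,dz\qquad\text{whenever }u_n\to f\text{ in }L^p .
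\end{equation}
Translations in $(y,t)$ are measure-preserving isometries of $X$. So is the reflection $\iota_z(z')=(x',\,2y-y',\,2t-t')$, which fixes $z$. Hence the seminorm
\[
S_r(u)=\bigg(\int\fint_{B(z,r)}\Big|\frac{u(z')-u(\iota_zz')}{2r}\Big|^p\,dz'\,dz\bigg)^{1/p}
\]
is invariant under these translations and satisfies $S_r(u)^p\le Q_{r,p}(u)$. The points $z'$ and $\iota_zz'$ have the same first coordinate and Euclidean distance at most $Cr$. By Step 1, the distribution of $x'-x$ for $z'\in B(z,r)$ has density at most $C/r$ on $[-r,r]$. Integrating first in $(y,t)$, we get $S_r(u)\le C\|\nabla_{y,t}u\|_p$. If $\varrho$ is a mollifier in the variables $(y,t)$, it follows that
\[
Q_{r_n,p}(u_n)^{1/p}\ge S_{r_n}(\varrho*u_n)\ge S_{r_n}(\varrho*f)-C_\varrho\|u_n-f\|_p .
\]
By \eqref{eq:expansion}, $S_{r_n}(\varrho*f)^p\to\int N(0,e\nabla_\gamma(\varrho*f))\,dz$. Letting $\varrho$ concentrate at $0$ proves \eqref{eq:subliminf}.

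\emph{Step 4: $N(0,1)>N(0,i)$.} Write $y=y_1+iy_2$ and $\mathcal B=\{|y|\le1,\ |t|\le H(y)\}$. The sections $x=\text{const}$ of the unit ball of $V$ are dilates of $\mathcal B$. So $N(0,1)-N(0,i)$ is a positive multiple of $\int_{|y|\le1}WH\,dy$, where $W=|y_1|^p-|y_2|^p$.

If $\Theta$ is replaced by $[-1,1]$, the sections $y_2=\text{const}$ of $\mathcal B$ become squares, and $H$ becomes $H_0=(1-y_2^2)^{1/2}$. The Hausdorff distance from $\Theta$ to $[-1,1]$ is at most $\int_1^\infty u^{-2}\omega\log u\,du=\omega$. Hence $|H-H_0|\le\omega$.

Put $w(\varphi)=\cos^p\varphi-\sin^p\varphi$ and $I_p=\int_0^{\pi/4}w\,d\varphi$. Exchanging $y_1$ and $y_2$ on $\{W<0\}$, we obtain
\begin{align*}
\int WH_0&=\int_{W>0}W\Big(\sqrt{1-y_2^2}-\sqrt{1-y_1^2}\Big)\ge\frac12\int_{W>0}W\,(y_1^2-y_2^2)\\
&=\frac2{p+4}\int_0^{\pi/4}w(\varphi)\cos2\varphi\,d\varphi\ge\frac{4I_p}{\pi(p+4)} .
\end{align*}
The last step is Chebyshev's inequality for two decreasing functions. Since $\int|W|=8I_p/(p+2)$,
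\[
\int WH\ge\Big(\frac{p+2}{2\pi(p+4)}-\omega\Big)\int|W|\ge\Big(\frac3{10\pi}-\frac1{20}\Big)\int|W|>0 .
\]

\emph{Step 5: conclusion.} Take a nonzero real $\zeta\in C_c^\infty(\R^4)$ and $f=T^{-1}\zeta\sin(Ty_1)$. Then $\partial_xf=O(1/T)$ and $\nabla_\gamma f=\zeta\cos(Ty_1)+O(1/T)$. By Step 4, for large $T$,
\[
\int N(0,\nabla_\gamma f)\,dz>\int N(\partial_xf,\,i\nabla_\gamma f)\,dz .
\]
Comparing \eqref{eq:subliminf} for $e=1$ with \eqref{eq:sublimit} for $e=i$ shows that neither limit exists at $f$.
\end{proof}

We do not know which non-isotropic tangents still force the limit to exist on all spaces with a Poincar\'e inequality.

\end{document}
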